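# Scattering for the one-dimensional inhomogeneous NLS for all powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove large-data scattering for $iu_t+u_{xx}=a(x)|u|^pu$ on the line for every $p>0$, for suitable nonnegative coefficients $a$. For $p<4$ we allow arbitrary $L^2$ data and coefficients that need not be monotone or continuous. We assume only the decay $a=O(|x|^{-(4-p)/2})$, which is necessary and sufficient for the underlying spacetime bound. We also obtain global well-posedness and scattering for the defocusing mass-critical inhomogeneous NLS in one dimension.

## 1. Introduction

We study
$$iu_t+\Delta u=a(x)|u|^pu,\qquad u(0)=u_0,\qquad x\in\mathbb R,\quad a\ge0. \tag{1}$$
A solution *scatters in $H^s$* if $e^{-it\Delta}u(t)$ converges in $H^s$ as $t\to\pm\infty$. We write $M=\|u_0\|_2^2$.

### Previous results

Baker and Murphy [BM] proved scattering for all $H^1$ data when $p>2$, $xa'\le0$, $a,a'\in L^\infty$ and $a'\to0$ at infinity. For $2<p\le4$ they also require $a,a'\in L^1$. They leave open the endpoint $p=2$, $a\in L^1$. Baker [B] later treated all $p>0$ in two dimensions.

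For $p=2$, Harrop-Griffiths, Killip and Vişan [HKV] proved $L^2$ scattering for $a=\delta_0$. They also treated $a=\varepsilon^{-1}a_1(x/\varepsilon)$ with $a_1\in L^1$, $\int a_1=1$, and $\varepsilon$ small depending on the datum.

For $a=|x|^{-b}$, large-data scattering at the mass-critical power is due to Liu, Miao and Zheng [LMZ] in dimensions $d\ge3$. In one dimension, scattering is known for odd $H^1$ data at mass-supercritical powers [CLZ]. See [AK] for small data and [AGT] for weighted data.

### New results

We use the following condition on $a\geq 0$:
$$a(\lambda x)\le\lambda^\theta a(x)\qquad\text{for all }x\ne0,\ \lambda\ge1. \tag{R$_\theta$}$$
For smooth $a$ this says $xa'\le\theta a$. Thus (R$_0$) is the repulsivity assumption of [BM].

**Theorem A.** Let $0<p<4$ and $b=(4-p)/2$. Let $a\in L^\infty$ satisfy (R$_\theta$) for some $0\le\theta<p/2$, and set $A=\sup_x|x|^ba(x)$.

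1. If $A<\infty$, then every solution with $u_0\in L^2$ scatters in $L^2$, and
$$\iint_{\mathbb R^2}a|u|^{p+2}\,dx\,dt\le CM(1+AM^{p/2})^C,\qquad C=C(p,\theta). \tag{2}$$
2. If $A<\infty$ and $u_0\in H^1$, then $u$ scatters in $H^1$.
3. If $A=\infty$, then the left side of (2) is unbounded on every ball about $0$ in $H^1$.

**Theorem B.** Let $p\ge4$ and let $a\in L^\infty$ satisfy (R$_0$). If $p=4$, assume $a(+\infty)=a(-\infty)$. Then every $H^1$ solution scatters in $H^1$.

**Theorem C.** Suppose that either

- $0<b<1$, $p=4-2b$ and $a=|x|^{-b}$; or
- $p=2$ and $a\in L^1$ satisfies (R$_0$).

Then for every $u_0\in L^2$, equation (1) has a unique global solution in $C_tL^2_x\cap L^4_tL^\infty_x$. It scatters in $L^2$, and $\|u\|^4_{L^4_tL^\infty_x}\le CM^2(1+M)^C$ with $C=C(a,p)$.

An integrable repulsive coefficient satisfies $|x|a(x)\le\|a\|_1$. Hence Theorems A and B contain the theorem of [BM]. They extend it as follows.

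- The whole range $0<p\le2$ is added.
- No regularity of $a$ is assumed.
- For $2<p<4$, integrability is weakened to the scaling-critical decay. For $p=4$, no decay is needed.
- For $p<4$, the data need only lie in $L^2$, the bound is polynomial in the mass, and non-repulsive coefficients such as $|x|^\theta e^{-x^2}$ are allowed.

Part 3 of Theorem A shows sharpness for the bound (2). We do not claim that scattering fails when $A=\infty$. The case $p=4$ with unequal limits at $\pm\infty$ is not treated.

### Method

For $p<4$ we use no concentration-compactness. Our Morawetz functional is a bounded function of the dilation generator, so it is controlled by the mass. Such observables were used for linear equations by Soffer [S]. We choose one for which the kinetic term is an exact square and the nonlinear error is quadratic in $u(e^sx)-u(x)$.

We absorb that error using Strichartz estimates on time intervals whose length is the inverse frequency, a device from [ST, BGT]. The passage to scattering is in the spirit of Kato's smooth perturbation theory [K1]. The use of time regularity in place of space regularity comes from [K2, P].

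## 2. Preliminaries

Put $q=p+2$, $g(z)=|z|^pz$, $\langle f_1,f_2\rangle=\int f_1\bar f_2$, and $X=L^\infty_tL^2_x\cap L^4_tL^\infty_x$. The $X$ norm controls $L^\mu_tL^\nu_x$ whenever $2/\mu+1/\nu=1/2$ and $2\le\nu\le\infty$. For such pairs the Strichartz estimate reads
$$\|z\|_{X(J\times\mathbb R)}\lesssim\|z(t_0)\|_2+\|(i\partial_t+\Delta)z\|_{L^{\mu'}_tL^{\nu'}_x(J\times\mathbb R)},\qquad t_0\in J.$$

For $0\le a\in L^\infty$ we use the standard Cauchy theory [C, Chapters 3, 4, 6].

- For $p>0$, each $u_0\in H^1$ generates a unique global solution in $C_tH^1$. It conserves the mass and the energy $\int\frac12|u_x|^2+\frac1qa|u|^q$, so it is bounded in $H^1$.
- For $p<4$, the equation is globally well-posed in $L^2$. Mass is conserved, and the solution depends continuously on $u_0$ in $X(J\times\mathbb R)$ for compact $J$.

By time reversal it suffices to prove scattering as $t\to+\infty$.

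We fix $0\le\varphi\in C_c^\infty((0,1))$ with $\int\varphi=1$. For a kernel $\eta$ we write $\eta_r=r^{-1}\eta(\cdot/r)$.

## 3. A Morawetz estimate built from dilations

Write $f^s(x)=f(e^sx)$, and let $U_sf=e^{s/2}f^s$ be the unitary dilation group. Then $U_s=e^{is\Lambda}$ with $\Lambda$ self-adjoint. For $0<h\le1$ define
$$D_hf=\frac{f^h-f}{x}.$$
If $f\in H^1$, then
$$D_hf=\int_0^he^{s/2}U_sf'\,ds. \tag{3}$$
Expanding the square gives
$$\|D_hf\|_2^2=2\int_0^h\kappa(s)\operatorname{Re}\langle U_sf',f'\rangle\,ds,\qquad \kappa(s)=e^{h-s/2}-e^{s/2}. \tag{4}$$

Suppose $z,u\in C_tH^1$ satisfy $(i\partial_t+\Delta)z=\tilde F$ and $(i\partial_t+\Delta)u=F$, with $F,\tilde F\in L^1_{\rm loc}L^2_x$. Since $\partial_xU_s=e^sU_s\partial_x$,
$$\frac d{dt}\langle U_sz,u\rangle=2i\sinh s\,\langle U_sz_x,u_x\rangle-i\langle U_s\tilde F,u\rangle+i\langle U_sz,F\rangle. \tag{5}$$

In this section and the next, $p$ and $a$ are as in Theorem A, with $A<\infty$. Take an $H^1$ solution of mass $1$ on a compact interval $I$, and extend it by the free flow outside $I$. Thus
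$$(i\partial_t+\Delta)u=F:=\alpha g(u),\qquad\alpha(t,x)=\mathbf 1_I(t)a(x).$$
Define the following integrals over $\mathbb R^2$:
$$S=\iint\alpha|u|^q,\qquad Q(h)=\iint|D_hu|^2,\qquad E(h)=\iint\alpha(|u|+|u^h|)^p|u^h-u|^2.$$

**Proposition 1.** For $0<h\le h_0(p,\theta)$,
$$\frac{Q(h)}h+hS\lesssim_{p,\theta}1+\int_0^hE(s)\,\frac{ds}s. \tag{6}$$
Moreover, for $f\in L^2$ and $0<h\le1$,
$$\|D_he^{it\Delta}f\|^2_{L^2_{t,x}}\lesssim h\|f\|_2^2. \tag{7}$$

*Proof.* By (5),
$$\frac d{dt}\operatorname{Im}\langle U_su,u\rangle=2\sinh s\operatorname{Re}\langle U_su_x,u_x\rangle+\operatorname{Re}\langle(U_s-U_{-s})u,F\rangle. \tag{8}$$
Taylor's formula for the convex function $|z|^q/q$ gives
$$\operatorname{Re}\big(\overline{g(z)}\zeta\big)=\tfrac{q-1}q|z|^q+\tfrac1q|\zeta|^q-\mathcal R(z,\zeta),\qquad 0\le\mathcal R\lesssim(|z|+|\zeta|)^p|z-\zeta|^2.$$
Apply this with $z=u$ and $\zeta=u^{\pm s}$, where $0<s\le1$. The remainder for $u^{-s}$ has a favorable sign. A change of variables and (R$_\theta$) give
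$$e^{s/2}\iint\alpha|u^s|^q\ge e^{-(1/2+\theta)s}S,\qquad e^{-s/2}\iint\alpha|u^{-s}|^q\le e^{(1/2+\theta)s}S.$$
So the time integral of the last term in (8) is at least
$$\tfrac2q\Big[(q-1)\sinh\tfrac s2-\sinh\big((\tfrac12+\theta)s\big)\Big]S-CE(s).$$
The bracket equals $(p/2-\theta)s+O(s^3)$. Hence this expression is at least $csS-CE(s)$ for $s\le h_0$.

The function $s\kappa(s)/\sinh s$ is nonnegative and decreasing on $[0,h]$, and is $O(h)$. The second mean value theorem therefore gives
$$\sup_{\lambda\in\mathbb R,\ 0<\varepsilon<h}\left|\int_\varepsilon^h\frac{\kappa(s)}{\sinh s}\sin(s\lambda)\,ds\right|\lesssim h.$$
By the spectral theorem, $\int_\varepsilon^h\frac{\kappa(s)}{\sinh s}\operatorname{Im}\langle U_su,u\rangle\,ds=O(h)$, uniformly in $t$ and $\varepsilon$.

Multiply (8) by $\kappa(s)/\sinh s$ and integrate over $s\in[\varepsilon,h]$ and $t\in[-T,T]\supset I$. Let $\varepsilon\to0$, use (4), and let $T\to\infty$. This gives
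$$Q(h)+ch^2S\lesssim h+h\int_0^hE(s)\,\frac{ds}s,$$
which is (6). The same calculation with $F=0$ proves (7) for $f\in H^1$, and the general case follows by density. ∎

Set
$$B(h)=\sup_{0<r\le h}\frac{Q(r)}r.$$
This is finite, by (3) for $t\in I$ and by (7) for $t\notin I$.

## 4. The error term

Let $\gamma=(4-p)/(4q)\in(0,\frac12)$. Since $(4q/p,q)$ is a Strichartz pair, Hölder's inequality gives
$$\|z\|_{L^q(J\times\Omega)}\lesssim|J|^\gamma\|z\|_{X(J\times\Omega)}. \tag{9}$$
In this section all implicit constants are at most $C(1+A)^C$, with $C=C(p,\theta)$.

**Proposition 2.** For $0<h\le h_1(p)$,
$$E(h)\lesssim h^\gamma B(h)+h^2S. \tag{10}$$

*Proof.* Put $K=\lceil2/\gamma\rceil$, $\delta=1/(4K)$ and $h_1=\delta/4$. For real $k\in[0,2K]$ let
$$\Omega_k=(1+k\delta,\,8-k\delta).$$
Note that $a\le A$ on $\Omega_0$. For a time interval $J$ define
$$e_r(J)=r^{-2}\int_J\iint_{x,y\in\Omega_0,\ |x-y|\le r}|u(t,x)-u(t,y)|^2\,dx\,dy\,dt.$$
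Sums over $r$ will run over $\{h,h/2,h/4,\dots\}$. For $|J|=h$ put
$$W=\sum_rr^\gamma e_r(J),\qquad S_J=\iint_{J\times\Omega_0}\alpha|u|^q,\qquad Z=W+h^2S_J.$$
We will prove the local estimate
$$E_J:=\iint_{J\times[2,4]}(|u|+|u^h|)^p|u^h-u|^2\lesssim Z. \tag{11}$$

**Step 1: (11) implies (10).** Sum (11) over a partition of the time axis. The substitution $y=e^sx$ gives
$$e_r(\mathbb R)\lesssim r^{-2}\int_0^r\|D_su\|^2_{L^2(\mathbb R\times\Omega_0)}\,ds.$$
The rescalings
$$u\mapsto R^{1/2}u(R^2t,\pm Rx),\qquad a\mapsto R^ba(\pm Rx)$$
preserve the equation, the mass, (R$_\theta$), and the quantities $A,S,Q,E$. Apply the estimate to each rescaling with $R\in2^{\mathbb Z}$ and sum. The sets $\pm R\Omega_0$ have bounded overlap, so
$$E(h)\lesssim\sum_rr^{\gamma-2}\int_0^rQ(s)\,ds+h^2S\lesssim h^\gamma B(h)+h^2S.$$

**Step 2: local linear estimates.** Let $N=L^{q'}_{t,x}+L^{4/3}_tL^1_x$. On time intervals of length at most $1$, this norm may be used on the right side of the Strichartz estimate.

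Let $\eta\in C_c^\infty((0,1))$ be a fixed kernel, $1\le k\le2K$ and $r\le h$. Choose $\chi\in C_c^\infty(\Omega_{k-1/2})$ equal to $1$ on $\Omega_k$. Then
$$(i\partial_t+\Delta)(\chi\,\eta_r*u)=\chi\,\eta_r*F+2r^{-1}\chi'\,(\eta')_r*u+\chi''\,\eta_r*u.$$
Estimate the last two terms in $L^1_tL^2_x$. Since the mass is $1$,
$$\|\eta_r*u\|_{X(J'\times\Omega_k)}\lesssim1+\|\eta_r*F\|_{N(J'\times\Omega_{k-1/2})}\qquad\text{if }|J'|\le r. \tag{12}$$

Now suppose $\int\eta=0$ and $|J'|=r$. By Cauchy–Schwarz, both $\eta_r*u$ and $(\eta')_r*u$ have squared $L^2(J'\times\Omega_{k-1/2})$ norm $\lesssim re_r(J')$. Averaging the Strichartz estimate over $t_0\in J'$ gives
$$\|\eta_r*u\|_{X(J'\times\Omega_k)}\lesssim e_r(J')^{1/2}+\|\eta_r*F\|_{N(J'\times\Omega_{k-1/2})}. \tag{13}$$
The mass bound also gives $e_r(J')\lesssim1$ in this case.

We decompose
$$u=v+w,\qquad v=\varphi_h*u,\qquad w=\sum_r\psi_r*u,\qquad\psi=\varphi_{1/2}-\varphi.$$
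Note that $hv_x=(\varphi')_h*u$, and that $\psi$ and $\varphi'$ have mean zero.

**Step 3: a bound for the local $L^q$ norm.** Put
$$n_k=\|u\|^q_{L^q(J\times\Omega_k)},\qquad f_k=\|F\|^{q'}_{L^{q'}(J\times\Omega_k)}.$$
Since $|F|^{q'}=\alpha^{q'}|u|^q$, we have $f_k\lesssim\min(n_k,S_J)$.

Let $|J'|=r$ and $f=\|F\|^{q'}_{L^{q'}(J'\times\Omega_{k-1})}$. Divide $J'$ into at most $1+f$ intervals on each of which this norm of $F$ is at most $1$. By (9) and (12),
$$\|\eta_r*u\|^q_{L^q(J'\times\Omega_k)}\lesssim r^{\gamma q}(1+f). \tag{14}$$
For the mean-zero kernel $\psi$ we have the better bound
$$\|\psi_r*u\|^q_{L^q(J'\times\Omega_k)}\lesssim r^{\gamma q}\big(e_r(J')+f\big). \tag{15}$$
Indeed, if $f\ge1$ this follows from (14). If $f<1$ it follows from (9) and (13), because $e_r(J')^{q/2}\lesssim e_r(J')$ and $f^{q/q'}\le f$.

Sum (15) over a partition of $J$ into intervals of length $r$. Then sum in $r$, using the triangle and Hölder inequalities. This gives
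$$\|w\|^q_{L^q(J\times\Omega_k)}\lesssim W+h^\gamma f_{k-1}.$$
Estimating $v$ by (14), we obtain $n_k\lesssim1+W+h^\gamma f_{k-1}$. Now iterate $K$ times, using $f_0\lesssim S_J$ and $f_k\lesssim n_k$:
$$n_K\lesssim1+W+h^{K\gamma}S_J\lesssim1+Z.$$

Since $E_J\lesssim n_K$, this proves (11) when $Z\ge1$. From now on assume $Z<1$. Then $n_K,f_K\lesssim1$, and (12) gives
$$\|v\|_{X(J\times\Omega_{K+1})}\lesssim1. \tag{16}$$

**Step 4: the case $Z<1$.** For integers $K+1\le k\le2K$ define
$$Y_k=\|w\|_{L^q(J\times\Omega_k)}+h^{1+\gamma}\|v_x\|_{X(J\times\Omega_k)}.$$
Apply (9) and (13), and sum in $\ell^q$ over the intervals $J'\subset J$. Since $q\ge\max(2,q',4/3)$, we get
$$Y_k\lesssim W^{1/2}+h^\gamma\sup_{r\le h,\ \eta\in\{\psi,\varphi'\}}\|\eta_r*F\|_{N(J\times\Omega_{k-1/2})}. \tag{17}$$
We have $f_K\lesssim\min(1,S_J)$ and $1/q'>1/2$, so $f_K^{1/q'}\lesssim S_J^{1/2}$. Hence
$$Y_{K+1}\lesssim W^{1/2}+h^\gamma S_J^{1/2}. \tag{18}$$

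For $k\ge K+2$, split $F=\alpha(g(u)-g(v))+\alpha g(v)$. Both $u$ and $v$ are bounded in $L^q(J\times\Omega_{k-1})$, so Hölder's inequality gives
$$\|\alpha(g(u)-g(v))\|_{L^{q'}(J\times\Omega_{k-1})}\lesssim Y_{k-1}. \tag{19}$$

For the other term, (R$_\theta$) implies that $a$ has bounded variation on $\Omega_0$ and that $da\le\theta a\,dx$ there. Thus $|da|\le2\theta a\,dx-da$. Take $0\le\tilde\chi\in C_c^\infty(\Omega_{k-1})$ equal to $1$ on $\Omega_{k-3/4}$. Integration by parts gives
$$\int\tilde\chi|g(v)|\,|da|\le2\theta\int\tilde\chi a|g(v)|\,dx+\int a\,\partial_x\big(\tilde\chi|g(v)|\big)\,dx.$$
Since $\eta$ has mean zero, it follows that at each time
$$\|\eta_r*(ag(v))\|_{L^1(\Omega_{k-1/2})}\lesssim r\operatorname{Var}_{\Omega_{k-3/4}}(ag(v))\lesssim h\int_{\Omega_{k-1}}a\big(|v|^{p+1}+|v|^p|v_x|\big)\,dx. \tag{20}$$

The following norms are taken on $J\times\Omega_{k-1}$. By Hölder's inequality and (16),
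$$\||v|^p\|_{L^2_tL^1_x}\lesssim h^{(4-p)/8}\|v\|^p_{L^8_tL^4_x}\lesssim h^\gamma.$$
Consequently,
$$h\||v|^pv_x\|_{L^{4/3}_tL^1_x}\lesssim h^{1+\gamma}\|v_x\|_{L^4_tL^\infty_x}\lesssim Y_{k-1}.$$
The value $v(x)$ is an average of $u$ over $(x-h,x)$. So Jensen's inequality and (R$_\theta$) give $a|v|^q\lesssim\varphi_h*(a|u|^q)$. Therefore
$$\|\alpha|v|^{p+1}\|_{L^{4/3}_tL^1_x}\le\|\alpha|v|^q\|^{1/2}_{L^1_{t,x}}\|\alpha|v|^p\|^{1/2}_{L^2_tL^1_x}\lesssim S_J^{1/2}.$$

Inserting these bounds, (19) and (20) into (17) yields
$$Y_k\lesssim Z^{1/2}+h^\gamma Y_{k-1}.$$
Starting from (18) and iterating, we get $Y_{2K}\lesssim Z^{1/2}+h^{K\gamma}S_J^{1/2}\lesssim Z^{1/2}$.

Finally, by (9),
$$\|u^h-u\|_{L^q(J\times[2,4])}\lesssim\|w\|_{L^q(J\times[2,5])}+h\|v_x\|_{L^q(J\times[2,5])}\lesssim Y_{2K}.$$
Hence $E_J\lesssim n_K^{p/q}Y_{2K}^2\lesssim Z$. This proves (11). ∎

## 5. Proof of Theorem A

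### The spacetime bound

Replacing $(u,a)$ by $(M^{-1/2}u,M^{p/2}a)$, we may assume $M=1$. First let $u_0\in H^1$, and use the setting of Section 3. Apply (6) at every $r\le h$ and insert (10). For $h\le\min(h_0,h_1)$ this gives
$$B(h)+hS\le C+C(1+A)^Ch^\gamma\big(B(h)+hS\big).$$
The left side is finite. Choosing $h=c(1+A)^{-C/\gamma}$, we get $B(h)+hS\lesssim1$, uniformly in $I$. Letting $I\uparrow\mathbb R$, the solution of (1) satisfies
$$\iint a|u|^q\lesssim h^{-1},\qquad\|D_hu\|^2_{L^2_{t,x}}\lesssim h. \tag{21}$$

For $u_0\in L^2$, approximate by $H^1$ data of mass $1$, with solutions $u_n$. Continuous dependence and Fatou's lemma give (21) for $u$. This proves (2). We also have $D_hu_n\rightharpoonup D_hu$ in $L^2_{t,x}$, and $ag(u_n)\to ag(u)$ in $L^{q'}_{t,x}$ locally in time.

### Scattering in $L^2$

From now on $F=ag(u)$. Define
$$Hf=\int\varphi(s)f^s\,ds=\int\varphi(s)e^{-s/2}U_sf\,ds,\qquad\Pi=1-H.$$
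Since $\|H\|_{L^2\to L^2}<1$, the operators $\Pi$ and $\Pi^*$ are invertible on $L^2$.

Let $z=e^{it\Delta}f$ with $f\in H^1$. We have $x^{-1}\Pi z=-\int\varphi(s)D_sz\,ds$, so (7) gives $\|x^{-1}\Pi z\|_{L^2_{t,x}}\lesssim\|f\|_2$. The Strichartz estimate gives $\|\Pi z\|_{L^6_{t,x}}\lesssim\|f\|_2$. Since $b/2+p/4=1$, Hölder's inequality yields
$$\iint|x|^{-b}|\Pi z|^q\le\Big(\iint\frac{|\Pi z|^2}{x^2}\Big)^{b/2}\Big(\iint|\Pi z|^6\Big)^{p/4}\lesssim\|f\|_2^q. \tag{22}$$

If $u$ is an $H^1$ solution, (5) gives
$$\frac d{dt}\langle\Pi z,u\rangle=\langle\Psi(\Lambda)z_x,u_x\rangle+i\langle\Pi z,F\rangle,$$
where $\Psi(\lambda)=-2i\int\varphi(s)e^{-s/2}\sinh(s)e^{is\lambda}\,ds$ is a Schwartz function. By (3), $D_h=\omega(\Lambda)\partial_x$, where
$$\omega(\lambda)=\frac{e^{h(1/2+i\lambda)}-1}{1/2+i\lambda},\qquad|\omega(\lambda)|\ge\frac{e^{h/2}-1}{|1/2+i\lambda|}.$$
So $\Gamma=(\Psi/|\omega|^2)(\Lambda)$ is bounded on $L^2$, and
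$$\langle\Pi z,u\rangle\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big(\langle\Gamma D_hz,D_hu\rangle+i\langle\Pi z,F\rangle\Big)\,dt.$$
The convergence properties of $u_n$ extend this identity to $L^2$ solutions.

Take the supremum over $\|f\|_2\le1$, using (7) and (22):
$$\Big\|e^{-it\Delta}\Pi^*u(t)\Big|_{t_1}^{t_2}\Big\|_2\lesssim_{A,h}\|D_hu\|_{L^2([t_1,t_2]\times\mathbb R)}+\Big(\int_{t_1}^{t_2}\!\!\int a|u|^q\Big)^{1/q'}.$$
By (21), the right side tends to zero as $t_1,t_2\to\infty$. Hence there is $u_+\in L^2$ such that $\Pi^*u(t)-z_+(t)\to0$ in $L^2$, where $z_+(t)=e^{it\Delta}u_+$.

For $s\ne0$,
$$\langle U_sz_+(t),z_+(t)\rangle=\langle e^{it(e^{-2s}-1)\Delta}U_su_+,u_+\rangle\longrightarrow0,$$
because the free group tends weakly to zero. Expanding $\|H^*z_+(t)\|_2^2$ and using dominated convergence, we find $H^*z_+(t)\to0$. Therefore $\Pi^*(u-z_+)\to0$. Since $\Pi^*$ is invertible, $u-z_+\to0$ in $L^2$. This proves part 1.

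### Scattering in $H^1$

Let $P$ be the Fourier projection onto $|\xi|>1$, and let $P_0=1-P$. For $0<\tau\le1$ put
$$d(t)=u(t+\tau)-u(t),\qquad G(t)=F(t+\tau)-F(t),$$
so that $(i\partial_t+\Delta)d=G$.

**Lemma 3.** Let $p>0$ and $0\le a\in L^\infty$. Suppose an $H^1$ solution scatters in $L^2$ and, for large $T$,
$$\sup_{t\ge T}\Big\|P\int_T^te^{-is\Delta}G(s)\,ds\Big\|_2\le\varepsilon(T)\big(\|d(T)\|_2+\tau\big), \tag{23}$$
where $\varepsilon(T)\to0$ is independent of $\tau$. Then it scatters in $H^1$ as $t\to+\infty$.

*Proof.* Put $f_T=e^{-iT\Delta}u(T)$. This family is bounded in $H^1$ and converges in $L^2$ to some $u_+$, so $u_+\in H^1$. The Gagliardo–Nirenberg inequality and free dispersion give $\|u(t)\|_\infty\to0$. Hence $\|F(t)\|_2\to0$. By Duhamel's formula, uniformly in $\tau$,
$$\|e^{-iT\Delta}d(T)-(e^{i\tau\Delta}-1)f_T\|_2=o(1)\,\tau\qquad(T\to\infty).$$
In particular $e^{-it\Delta}d(t)\to(e^{i\tau\Delta}-1)u_+$. Thus (23) implies
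$$\|(e^{i\tau\Delta}-1)P(u_+-f_T)\|_2\le o(1)\big(\|(e^{i\tau\Delta}-1)f_T\|_2+\tau\big).$$
Square this and integrate against $\tau^{-2}d\tau$ on $(0,1)$. The integral $\int_0^1|e^{i\tau\xi^2}-1|^2\tau^{-2}d\tau$ is $\lesssim\xi^2$ for all $\xi$, and is comparable to $\xi^2$ for $|\xi|\ge1$. Hence $P(u_+-f_T)\to0$ in $H^1$. The low frequencies converge in $H^1$ because they converge in $L^2$. ∎

We verify (23) under the hypotheses of part 2. Let $\mathcal Y=L^q(\langle x\rangle^{-b}dx\,dt)$, and let $\mathcal Y^*$ be its dual under the unweighted pairing. Since $a\lesssim\langle x\rangle^{-b}$, the bound (2) gives $F\in\mathcal Y^*$.

We use the smoothing estimate $\||\partial_x|^{1/2}e^{it\Delta}f\|_{L^\infty_xL^2_t}\lesssim\|f\|_2$ of [KPV]. For $\mathcal P\in\{P,P_0\partial_x\}$ it gives $\|\langle x\rangle^{-1}\mathcal Pe^{it\Delta}f\|_{L^2_{t,x}}\lesssim\|f\|_2$. Hölder's inequality, as in (22), then gives
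$$\|\mathcal Pe^{it\Delta}f\|_{\mathcal Y}\lesssim\|f\|_2. \tag{24}$$
By duality and the Christ–Kiselev lemma [CK], which applies because $q'<q$,
$$\Big\|\mathcal P^2\int_T^te^{i(t-s)\Delta}\tilde F(s)\,ds\Big\|_{\mathcal Y}\lesssim\|\tilde F\|_{\mathcal Y^*}. \tag{25}$$

In particular $P_0u_{xx}\in\mathcal Y$. Also $|F|^q\lesssim a|u|^q$, because $a$ and $u$ are bounded. As $P_0$ is bounded on $L^q$, we get $P_0F\in\mathcal Y$. The equation now gives $P_0u_t\in\mathcal Y$, so $\|P_0d\|_{\mathcal Y}\lesssim\tau$.

On any finite interval $[T,t]$, estimates (24), (25) and Hölder's inequality give
$$\|d\|_{\mathcal Y}\lesssim\tau+\|d(T)\|_2+\|G\|_{\mathcal Y^*},\qquad\|G\|_{\mathcal Y^*}\lesssim\Big(\int_T^\infty\!\!\int a|u|^q\Big)^{p/q}\|d\|_{\mathcal Y}.$$
For large $T$ we conclude that $\|G\|_{\mathcal Y^*}\le o(1)(\|d(T)\|_2+\tau)$. The dual of (24) now gives (23). This proves part 2.

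### Necessity of the decay

Suppose $A=\infty$. After a reflection if necessary, (R$_\theta$) and the boundedness of $a$ show that $\beta_j=2^{jb}a(2^j)$, $j\ge0$, is unbounded. Choose $j\to\infty$ along which $\beta:=\beta_j=\max_{i\le j}\beta_i\to\infty$, and put $R=2^j$. Then $a(R/2)\le2^ba(R)$, so (R$_\theta$) gives $a\sim\beta R^{-b}$ on $[R/2,R]$.

Fix a nonzero $f\in C_c^\infty((\frac12,1))$, as small as we like in $H^1$. Take $u_0=R^{-1/2}f(x/R)$, so that $\|u_0\|_{H^1}\le\|f\|_{H^1}$. Energy conservation gives $\|u_x(t)\|_2^2\lesssim\beta R^{-2}$.

Let $\chi\in C_c^\infty((\frac12,1);[0,1])$ equal $1$ on the support of $f$. Then
$$\Big|\frac d{dt}\int\chi(x/R)|u|^2\,dx\Big|\lesssim\beta^{1/2}R^{-2}.$$
So at least half of the mass stays in $[R/2,R]$ for $0\le t\le cR^2\beta^{-1/2}$. At these times Hölder's inequality gives $\int a|u|^q\gtrsim\beta R^{-2}$. Hence $\iint a|u|^q\gtrsim_f\beta^{1/2}\to\infty$. This completes the proof of Theorem A. ∎

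## 6. Proof of Theorem B

We may assume that $a$ is not zero almost everywhere. By (R$_0$), $da$ is a finite measure and $x\,da\le0$. In this section constants may depend on $a$, $p$ and $\|u_0\|_{H^1}$. For a compact interval $I$ put
$$V=\int_I\|u\|_\infty^p\,dt,\qquad L_R=\int_I\int_{|x|<R}\big(|u_x|^2+a|u|^q\big)\,dx\,dt.$$

It suffices to bound $V$ uniformly in $I$. Indeed, then $F\in L^1_tL^2_x$, which gives scattering in $L^2$. Moreover,
$$\|G(t)\|_2\lesssim\big(\|u(t)\|_\infty^p+\|u(t+\tau)\|_\infty^p\big)\|d(t)\|_2,$$
so Gronwall's inequality gives (23), and Lemma 3 applies.

Let $\rho=|u|^2$ and $j=2\operatorname{Im}(\bar uu_x)$, so that $\rho_t=-j_x$. We use the momentum identity
$$\frac d{dt}\int\phi j=\int\Big(\phi_tj+4\phi_x|u_x|^2+\phi_{xx}\rho_x+\frac{2p}q\phi_xa|u|^q\Big)dx-\frac4q\int\phi|u|^q\,da. \tag{26}$$
It holds for bounded real $\phi$ with $\phi_x\in C_tH^1$ and $\phi_t\in C_tL^2$. To justify it, mollify $u$ and $F$ in $x$. The forcing contributes $2\operatorname{Re}\int\bar F(2\phi u_x+\phi_xu)$, and every term passes to the limit. Then use $\operatorname{Re}(\bar Fu_x)=a\,\partial_x|u|^q/q$ and integrate by parts.

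**Lemma 4.** For all $R\ge1$ and integers $n\ge1$,
$$L_R\le C_{R,n}+\frac CnV,$$
where $C$ is independent of $R$ and $n$, and both constants are independent of $I$.

*Proof.* Fix $0\le\chi\in C_c^\infty$ equal to $1$ on $[-1,1]$. Set
$$\sigma(x)=\frac1n\sum_{k=1}^n\chi\Big(\frac x{2^kR}\Big),\qquad\phi(x)=\int_0^x\sigma.$$
Since $\phi\,da\le0$, identity (26) gives
$$L_R\lesssim C_{R,n}+\Big|\int_I\int\sigma''\rho\,dx\,dt\Big|. \tag{27}$$

With $\hat f(\xi)=\int e^{-ix\xi}f\,dx$, put $m(\zeta)=\zeta\hat\sigma(\zeta)$. Then $m(\zeta)=\frac1n\sum_k2^kR\zeta\,\hat\chi(2^kR\zeta)$, so $|m|+|\zeta m'|\lesssim1/n$. Define an operator $\mathcal T$ by
$$\widehat{\mathcal Tf}(\xi)=\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{m(\xi-\eta)}{\xi+\eta}\hat f(\eta)\,d\eta.$$
Considering separately $|\xi+\eta|\le|\xi|$ and $|\xi+\eta|>|\xi|$, we find
$$\Big|\frac{m(\xi-\eta)-m(2\xi)}{\xi+\eta}\Big|\lesssim\frac1{n(|\xi|+|\eta|)}.$$
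The boundedness of the Hilbert transform and Hilbert's inequality give $\|\mathcal T\|_{L^2\to L^2}\lesssim1/n$.

Multiplying the kernel by $\eta^2-\xi^2$ shows that $[\Delta,\mathcal T]=\sigma''$. Hence, again after mollification,
$$\frac d{dt}\langle\mathcal Tu,u\rangle=-i\int\sigma''\rho\,dx+O\big(n^{-1}\|F\|_2\|u\|_2\big).$$
Integrate over $I$, use $\|F\|_2\lesssim\|u\|_\infty^p$, and insert the result in (27). ∎

It remains to find one $R\ge1$ such that, uniformly in $I$,
$$V\lesssim_R1+L_R. \tag{28}$$
Lemma 4 with $n$ large then bounds $V$.

**Proof of (28) for $p>4$.** Use the interaction Morawetz weight of [CGT, PV], namely $\phi(t,x)=\int\operatorname{sgn}(x-y)\rho(t,y)\,dy$. Then $\phi_x=2\rho$ and $\phi_t=-2j$. Since $4\rho|u_x|^2=\rho_x^2+j^2$, the first three terms in (26) add up to $4\rho_x^2$. Using $\|\rho\|_\infty^3\lesssim\|\rho\|_1\|\rho_x\|_2^2$, we obtain
$$V_6:=\int_I\|u\|_\infty^6\,dt\lesssim1+\int_I\int|u|^q\,|da|\,dt.$$
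Since $q>6$ and $u$ is bounded, the region $|x|>R$ contributes at most $C\,|da|(\{|x|>R\})\,V_6$. Fix $R$ so large that this can be absorbed and $\int_{-R}^Ra>0$. Then
$$\sup_{|x|\le R}|u|^q\lesssim_R\inf_{|x|\le R}|u|^q+\|u_x\|^q_{L^2(-R,R)}\lesssim_R\int_{-R}^R\big(a|u|^q+|u_x|^2\big).$$
Hence $V_6\lesssim_R1+L_R$.

For every $\varepsilon>0$ we have $\|u\|_\infty^p\le\varepsilon\|u\|_\infty^4+C_\varepsilon\|u\|_\infty^6$. Let $J$ be an interval with $C_\varepsilon\int_J\|u\|_\infty^6\le1$. By the Strichartz estimate, $y=\|u\|_{L^4_tL^\infty_x(J\times\mathbb R)}$ satisfies $y\le C+C\varepsilon y^4$. For a fixed small $\varepsilon$, a continuity argument gives $y\lesssim1$, and so $\int_J\|u\|_\infty^p\lesssim1$. Partitioning $I$ into such intervals gives $V\lesssim1+V_6$, which proves (28).

**Proof of (28) for $p=4$.** Let $a_\infty\ge0$ be the common limit of $a$ at $\pm\infty$. We use two known facts about $iz_t+\Delta z=a_\infty|z|^4z$. If $a_\infty=0$, both follow from the Strichartz estimate.

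- Every solution of mass at most $M$ is global and satisfies $\|z\|_{L^6(\mathbb R^2)}\le\ell$, where $\ell=\ell(M,a_\infty)$ (Dodson [D]).
- There is $\varepsilon=\varepsilon(M,\ell,a_\infty)>0$ with the following property (stability, [TVZ]). Suppose a function of mass at most $M$ has $L^6(J\times\mathbb R)$ norm at most $\ell+1$ and solves the equation with an error of $L^{6/5}(J\times\mathbb R)$ norm at most $\varepsilon$. Then it is within $1/2$ in $L^6(J\times\mathbb R)$ of the exact solution with the same initial value.

Consequently, on any interval $J$ with $\|u\|_{L^6(J\times\mathbb R)}=\ell+1$,
$$\int_J\int|a-a_\infty|^{6/5}|u|^6\ge\varepsilon^{6/5}.$$
Choose $R$ so that $|a-a_\infty|^{6/5}(\ell+1)^6\le\varepsilon^{6/5}/2$ for $|x|\ge R$. Since $0\le a-a_\infty\le a$, it follows that $\int_J\int_{|x|<R}a|u|^6\gtrsim1$.

Thus $I$ can be partitioned into $O(1+L_R)$ intervals on which $\|u\|_{L^6_{t,x}}\le\ell+1$. On each of them the Strichartz estimate gives $\|u\|_{L^4_tL^\infty_x}\lesssim1$. This proves (28) and Theorem B. ∎

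## 7. Proof of Theorem C

In both cases $a$ satisfies (R$_0$), $\sup_x|x|^{(4-p)/2}a(x)<\infty$, and
$$\int a|f|^p\lesssim\|f\|_\infty^2\|f\|_2^{p-2}. \tag{29}$$
For $p=2$, (29) is immediate. For $a=|x|^{-b}$, split the integral at $|x|=\|f\|_2^2/\|f\|_\infty^2$. It follows that
$$\|a|u|^pz\|_{L^{4/3}_tL^1_x}\lesssim\|u\|_{L^\infty_tL^2_x}^{p-2}\|u\|^2_{L^4_tL^\infty_x}\|z\|_{L^4_tL^\infty_x}. \tag{30}$$
The usual contraction argument, on an interval where $\|e^{it\Delta}u_0\|_{L^4_tL^\infty_x}$ is small, gives a unique maximal solution $u\in C_tL^2_x\cap L^4_{t,\rm loc}L^\infty_x$.

Let $u_n$ be the global solution with coefficient $a_n=\min(a,n)$ and datum $u_0$. Theorem A gives $\iint a_n|u_n|^q\lesssim M(1+M)^C$, uniformly in $n$. By Cauchy–Schwarz and (29), on any interval $J$,
$$\|a_ng(u_n)\|_{L^{4/3}_tL^1_x}\lesssim M^{(p-2)/4}\Big(\int_J\int a_n|u_n|^q\Big)^{1/2}\|u_n\|_{L^4_tL^\infty_x}.$$
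Partition $\mathbb R$ into $O((1+M)^C)$ intervals on which the factor multiplying $\|u_n\|_{L^4_tL^\infty_x}$ is small. The Strichartz estimate then yields
$$\|u_n\|^4_{L^4_tL^\infty_x(\mathbb R^2)}\lesssim M^2(1+M)^C. \tag{31}$$

Let $J\ni0$ be a compact subinterval of the lifespan of $u$. By (30) and dominated convergence, $(a-a_n)g(u)\to0$ in $L^{4/3}_tL^1_x(J\times\mathbb R)$. By (31), we can divide $J$ into a number of intervals, bounded independently of $n$, on which both $u$ and $u_n$ are small in $L^4_tL^\infty_x$. Applying the Strichartz estimate and (30) to $u-u_n$ on each in turn gives $u_n\to u$ in $X(J\times\mathbb R)$.

Hence $u$ conserves mass and satisfies (31) on its whole lifespan. By (30), $ag(u)\in L^{4/3}_tL^1_x$ there. So $e^{-it\Delta}u(t)$ converges in $L^2$ at both endpoints of the lifespan. Local existence rules out a finite endpoint. Thus $u$ is global and scatters. ∎
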